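\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\p}{\mathfrak{p}}

\title{Christoffel duality along a null direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pember characterised regular marginally trapped surfaces with flat normal bundle as the Christoffel duals of sections of their lightlike Gauss maps. We prove this with a single differentiation, and then obtain the associated Weierstrass-type representations, together with their converses, from one matrix equation.
\end{abstract}

\section{Introduction}

Minimal surfaces in Euclidean 3-space are described by a meromorphic function and a holomorphic 1-form~\cite{W}. The same data describe several other classes:
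\begin{itemize}
\item maximal surfaces in Lorentz 3-space~\cite{K};
\item surfaces of constant mean curvature one in hyperbolic space~\cite{Br,UY} and in de Sitter space~\cite{AA};
\item flat surfaces~\cite{GMM1} and, more generally, linear Weingarten surfaces of Bryant type~\cite{GMM2} and of Bianchi type~\cite{AE}.
\end{itemize}
Aledo, G\'alvez and Mira~\cite{AGM} treated the minimal, maximal and constant mean curvature cases together, as marginally trapped surfaces in $\R^{3,1}$. Pember~\cite{P} traced the whole list back to one theorem: a spacelike surface is regular marginally trapped with flat normal bundle exactly when some section of a lightlike Gauss map is a Christoffel dual of it. A discrete version of his theory is given in~\cite{PPY}.

The proof in~\cite{P} is already short. It quotes Burstall's description of duality by wedge products~\cite{Bu}, chooses a parallel null frame and diagonalises a shape operator. It then computes the mean curvature vector and a bivector-valued 2-form in the eigenframe, and returns to the wedge products for the converse. We show that all of these steps can be dropped. Written along a complex null tangent direction, the definition of a dual consists of two conditions. For a null normal field, the first says that the field is parallel, and one differentiation shows that the second says that the surface is marginally trapped. Both implications follow at once. The whole proof consists of~\eqref{eq:dual} and the two paragraphs before Theorem~\ref{thm:main}.

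The ingredients have precedents. Our identity~\eqref{eq:key} is the trace of the Weingarten equation. Burstall~\cite{Bu} observed that, in Euclidean space, a parallel normal field orthogonal to the mean curvature vector is a dual surface. The relation $g_{\bar z}\in\C x_{z}$, which amounts to the forward implication, is read off in~\cite[Section~3]{AGM} from the structure equations of a parallel frame. Our contribution is the reduction of the full equivalence to this one identity.

The remainder of the paper is not needed for the theorem. It shows that the applications in~\cite{P} can be reached just as directly, without a family of flat connections or the transformation theory of isothermic surfaces.

\section{Christoffel duals and $\Omega$-surfaces}

Let $\Sigma$ be a connected surface and $x:\Sigma\to\R^{3,1}$ a spacelike immersion. We extend the inner product $(\,,)$ complex bilinearly. For a local orthonormal frame $X,Y$ of the induced metric we put $Z:=X-iY$. Then $d_{Z}x$ and $d_{\bar Z}x$ span the two null lines of the complexified tangent plane.

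A map $x^{c}:\Sigma\to\R^{3,1}$ is a \textit{Christoffel dual} of $x$ if the two maps have parallel tangent planes and induce the same conformal structure with opposite orientations~\cite{C,Pa}. As in~\cite{P}, the differential of $x^{c}$ is allowed to vanish. The definition says that
\[ d_{X}x^{c}=a\,d_{X}x+b\,d_{Y}x,\qquad d_{Y}x^{c}=b\,d_{X}x-a\,d_{Y}x \]
for some real functions $a,b$, that is, $d_{Z}x^{c}=(a-ib)\,d_{\bar Z}x$. A null line in a non-degenerate plane is its own orthogonal complement. So $x^{c}$ is a Christoffel dual of $x$ if and only if\footnote{The wedge equations used in~\cite{P} define the same notion, although we do not need them. If $d_{Z}x^{c}=\alpha\,d_{Z}x+\beta\,d_{\bar Z}x+\nu$ with $\nu$ normal, then $(dx\wedge dx^{c})$ and $dx\curlywedge dx^{c}$ take on $(Z,\bar Z)$ the values $2(\bar\alpha-\alpha)$ and $(\alpha+\bar\alpha)\,d_{Z}x\wedge d_{\bar Z}x+d_{Z}x\wedge\bar\nu-d_{\bar Z}x\wedge\nu$. Both vanish exactly when $\alpha=0$ and $\nu=0$, which is~\eqref{eq:dual}.}
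\begin{equation}\label{eq:dual}
d_{Z}x^{c}\ \text{is tangent to}\ x\qquad\text{and}\qquad (d_{Z}x^{c},d_{\bar Z}x)=0.
\end{equation}

We write the normal bundle of $x$ as a sum $G\oplus\tilde G$ of null line bundles, the \textit{lightlike Gauss maps}. In Laguerre geometry $x$ is a sphere congruence, and the family of null lines $L=x+G$ is one of its envelopes. If $x$ has a dual $x^{c}$, then $L$ is an \textit{$\Omega$-surface} in the sense of Demoulin~\cite{D}, and $x^{c}+G$ is \textit{$\Omega$-dual} to $L$.

\section{Marginally trapped surfaces}

Let $\Hv=\frac12(d_{X}d_{X}x+d_{Y}d_{Y}x)^{\perp}$ be the mean curvature vector of $x$. Following~\cite{P}, we call $x$ \textit{regular marginally trapped} if $\Hv$ is a section of $G$ or a section of $\tilde G$. Zeros of $\Hv$ are permitted.

Let $g$ be a normal field. The vector $d_{Z}d_{\bar Z}x=d_{X}d_{X}x+d_{Y}d_{Y}x+i\,d_{[X,Y]}x$ has normal part $2\Hv$. Differentiating $(g,d_{\bar Z}x)=0$ along $Z$ therefore gives
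\begin{equation}\label{eq:key}
(d_{Z}g,d_{\bar Z}x)=-2(g,\Hv).
\end{equation}
So, for $x^{c}=g$, the two conditions in~\eqref{eq:dual} say that $g$ is parallel in the normal bundle and that $(g,\Hv)=0$.

Now let $g$ be a nowhere zero section of $G$. Its orthogonal complement in the normal plane is $G$, so $(g,\Hv)=0$ means that $\Hv\in\Gamma G$. Moreover, $G$ locally has a nowhere zero parallel section exactly when the normal bundle is flat. Indeed, the normal connection is metric, so it is the sum of a connection on $G$ and the dual connection on $\tilde G\cong G^{*}$. This proves Pember's theorem:

\begin{theorem}[{\cite[Theorem~3.1]{P}}]\label{thm:main}
A spacelike immersion $x:\Sigma\to\R^{3,1}$ is regular marginally trapped with flat normal bundle if and only if one of its lightlike Gauss maps locally has nowhere zero sections that are Christoffel dual to $x$. More precisely, a nowhere zero $g\in\Gamma G$ is dual to $x$ if and only if $g$ is parallel and $\Hv\in\Gamma G$.
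\end{theorem}

\begin{remark}
The sections in~\cite{P} are also local. By the second statement, they exist globally exactly when the normal holonomy is trivial, and so always when $\Sigma$ is simply connected. A dual section, being parallel, vanishes either nowhere or everywhere, so we have only excluded the zero section. Umbilics and points where $g$ fails to immerse need no separate treatment.
\end{remark}

The link with Laguerre geometry can also be checked by hand. Let $f:\Sigma\to\R^{3}=e_{0}^{\perp}$, with $e_{0}$ a unit timelike vector, be a surface without umbilic or parabolic points. Let $N$ be its unit normal, $g_{0}:=e_{0}+N$ and $G:=\langle g_{0}\rangle$. In curvature line coordinates we have $f_{u}=-r_{1}N_{u}$ and $f_{v}=-r_{2}N_{v}$. Put $E_{1}:=|N_{u}|^{2}$, $E_{2}:=|N_{v}|^{2}$ and $\delta:=\frac12(r_{1}-r_{2})$. One calls $f$ \textit{L-isothermic} if the coordinates can be chosen with $E_{1}=E_{2}$.

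For an immersion $x=f+rg_{0}$ and a nowhere zero $g=\lambda g_{0}$ we have
\[ x_{u}=(r-r_{1})N_{u}+r_{u}g_{0},\qquad g_{u}=\lambda N_{u}+\lambda_{u}g_{0}, \]
and likewise for $v$. Hence $g$ is dual to $x$ if and only if
\[ r=\tfrac12(r_{1}+r_{2}),\qquad \lambda_{u}/\lambda=-r_{u}/\delta,\qquad \lambda_{v}/\lambda=r_{v}/\delta. \]
Pairing $f_{uv}=f_{vu}$ with $N_{u}$ and $N_{v}$ gives $(r_{1})_{v}=-\delta(\log E_{1})_{v}$ and $(r_{2})_{u}=\delta(\log E_{2})_{u}$. The equations for $\lambda$ thus become
\[ (\lambda\delta E_{2})_{u}=(\lambda\delta E_{1})_{v}=0. \]
They are solvable exactly when $E_{1}/E_{2}$ is a function of $u$ times a function of $v$, that is, when $u$ and $v$ can be separately reparametrised to make $E_{1}=E_{2}$. We recover~\cite[Corollary~3.2]{P}:

\begin{proposition}
Locally, $f$ is L-isothermic if and only if $f+G$ is $\Omega$-dual to $G$ through a nowhere zero section of $G$.
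\end{proposition}

\section{Weierstrass-type representations}

As in~\cite{Br}, we use the identification
\[ x_{0}e_{0}+x_{1}e_{1}+x_{2}e_{2}+x_{3}e_{3}=\begin{pmatrix}x_{0}+x_{3}&x_{1}+ix_{2}\\ x_{1}-ix_{2}&x_{0}-x_{3}\end{pmatrix}. \]
The complexification of $\R^{3,1}$ is then the space of all complex $2\times2$ matrices, with conjugation $A\mapsto A^{*}$ and $(A,A)=-\det A$. Let $\hat A$ be the adjugate of $A$. Polarising $A\hat A=\hat AA=(\det A)I$ gives
\begin{equation}\label{eq:adj}
A\hat B+B\hat A=\hat AB+\hat BA=-2(A,B)I,\qquad \tr(A\hat B)=-2(A,B).
\end{equation}
For a column $s\in\C^{2}$ let $s^{\flat}$ be the row $(-s_{2},s_{1})$, so that $s^{\flat}b=\det(s,b)$. Expanding determinants, we find
\begin{equation}\label{eq:rank}
(ab^{*},cd^{*})=-\tfrac12\det(a,c)\,\overline{\det(b,d)},\qquad (ss^{*},A)=-\tfrac12 s^{\flat}A(s^{\flat})^{*}.
\end{equation}

We need two pieces of data.
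\begin{itemize}
\item \textbf{A Weierstrass form $\xi$} on a Riemann surface $\Sigma$, meaning a nowhere zero holomorphic 1-form with values in the nilpotent $2\times2$ matrices. Locally $\xi=ss^{\flat}dz$, and we call the null line $\langle ss^{*}\rangle$ its \textit{Gauss map}. Naming the entries gives\footnote{This misses only the case $\phi\equiv\infty$. Theorem~\ref{thm:rep} includes that case, but we leave it out of the explicit formulas.}
\[ \xi=\begin{pmatrix}-\phi&\phi^{2}\\-1&\phi\end{pmatrix}\omega \]
with $\phi$ meromorphic and $\omega$ holomorphic.
\item \textbf{Constants $m\in\R$ and $\p\in\R^{3,1}$}. The level sets of $y\mapsto m(y,y)+2(\p,y)$ are hyperplanes if $m=0$, $\p\neq0$, and quadrics if $m\neq0$. A surface $x$ lies in one of them exactly when $n:=\p+mx$ is normal to $x$.
\end{itemize}
Every representation below comes from the equation
\begin{equation}\label{eq:rep}
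\partial x=-\xi n,
\end{equation}
where $\partial x=x_{z}\,dz$. It combines, in matrix form, the two equations $dx=-\zeta\p$ and $(d+m\zeta)x=0$ of~\cite{P}.

Suppose first that $x:\Sigma\to\R^{3,1}$ solves~\eqref{eq:rep}. Then $x_{z}\hat n=-(\det n)ss^{\flat}$ is trace-free, so $n$ is normal by~\eqref{eq:adj}. Also $x_{z}=sb^{*}$ with $b=-n(s^{\flat})^{*}$. Hence~\eqref{eq:rank} gives $\det(s,b)=2(ss^{*},n)$ and
\[ (x_{z},x_{z})=(x_{z},ss^{*})=0,\qquad (x_{z},x_{\bar z})=2(ss^{*},n)^{2}. \]
Wherever $(ss^{*},n)\neq0$, the map $x$ is therefore a conformal spacelike immersion with lightlike Gauss map $G=\langle ss^{*}\rangle$. Finally, $x_{z\bar z}=-m\,ss^{\flat}x_{\bar z}$ is Hermitian with image in $\C s$, so it lies in $G$. Thus $\Hv\in\Gamma G$.

Conversely, let $x$ be a spacelike immersion with $n$ normal, and let $G$ be a lightlike Gauss map that is nowhere orthogonal to $n$. Define $g\in\Gamma G$ by $(g,n)=-1$. Since $dn=m\,dx$, the field $n$ is parallel, and hence so is $g$. By Theorem~\ref{thm:main}, $g$ is dual to $x$ if and only if $\Hv\in\Gamma G$. Assume that this is the case.

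In a conformal coordinate $z$ the vectors $x_{z}$ and $g$ are null, so at each point $x_{z}=ab^{*}$ and $g=\pm ss^{*}$. They are orthogonal and linearly independent, so by~\eqref{eq:rank} exactly one of $a,b$ is a multiple of $s$. Both alternatives are closed conditions, and replacing $z$ by $\bar z$ exchanges them. Hence there is a unique orientation of $\Sigma$ for which $x_{z}$ and $g$ have the same image. For this orientation $\hat gx_{z}=0$, and so
\[ \xi:=-\tfrac12\,x_{z}\hat g\,dz \]
is nilpotent. Three applications of~\eqref{eq:adj} give
\[ x_{z}\hat gn=-g\,\widehat{x_{z}}\,n=g\hat nx_{z}=(2I-n\hat g)x_{z}=2x_{z}. \]
This is~\eqref{eq:rep}, and it shows that $\xi$ is nowhere zero with image $\C s$. It remains to see that $\xi$ is holomorphic. We have
\[ (x_{z}\hat g)_{\bar z}=x_{z\bar z}\,\hat g+x_{z}\,\widehat{g_{\bar z}}. \]
Here $x_{z\bar z}$ is a multiple of $g$ because $\Hv\in\Gamma G$, and $g_{\bar z}$ is a multiple of $x_{z}$ by duality. Since $A\hat A=0$ for null $A$, both terms vanish. We have shown the following.

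\begin{theorem}\label{thm:rep}
Let $x$ be a spacelike immersion to which $n=\p+mx$ is normal, and let $G$ be a lightlike Gauss map of $x$ that is nowhere orthogonal to $n$. The following are equivalent:
\begin{enumerate}
\item $\Hv\in\Gamma G$;
\item the section $g\in\Gamma G$ with $(g,n)=-1$ is Christoffel dual to $x$;
\item for one orientation of $\Sigma$, the map $x$ solves~\eqref{eq:rep} for a Weierstrass form with Gauss map $G$.
\end{enumerate}
Moreover, every solution of~\eqref{eq:rep} is such an immersion away from the points where the Gauss map of $\xi$ is orthogonal to $n$.
\end{theorem}

From now on $\Sigma$ is simply connected. Differentiating $(dx,n)=0$ gives $(\Hv,n)=-m$, so condition~(1) is the same as $\Hv=mg$.

\subsection{Hyperplanes}
For $m=0$, condition~(1) says that $\Hv=0$. Equation~\eqref{eq:rep} reads $dx=-\xi\p-\p\xi^{*}$, and the right hand side is closed. With
\[ \p=\mathfrak{c}_{\mu}:=\begin{pmatrix}1&0\\0&-\mu\end{pmatrix},\qquad(\mathfrak{c}_{\mu},\mathfrak{c}_{\mu})=\mu, \]
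it becomes
\[ dx=\operatorname{Re}\bigl\{\bigl((1+\mu)\phi\,e_{0}+(1+\mu\phi^{2})e_{1}+i(1-\mu\phi^{2})e_{2}+(1-\mu)\phi\,e_{3}\bigr)\omega\bigr\}. \]
The values $\mu=-1,1,0$ give, in turn, minimal surfaces in Euclidean space~\cite{W}, maximal surfaces in Lorentz space~\cite{K} and zero mean curvature surfaces in isotropic space.

\subsection{Quadrics}
For $m\neq0$ we may translate $x$ and rescale $\xi$ to arrange that $n=x$. Put $\mu:=(x,x)$. The geometric meaning of condition~(1) is known~\cite{AGM,HI}, and is quickly verified.
\begin{itemize}
\item If $\mu\neq0$, then $\nu:=-(x+\mu g)/\sqrt{|\mu|}$ is a unit normal of $x$ in the quadric, and $(\Hv,\nu)=(1-\mu(\Hv,g))/\sqrt{|\mu|}$. So (1) says that $x$ has constant mean curvature $1/\sqrt{|\mu|}$, in hyperbolic space if $\mu<0$ and in de Sitter space if $\mu>0$.
\item If $\mu=0$, the second fundamental form is $\mathrm{II}=(dx,dx)g-(\mathrm{II},g)x$. By the Gauss equation the intrinsic curvature is $2(\Hv,g)$. So (1) says that $x$ is an intrinsically flat surface in the light cone.
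\end{itemize}
Let $\Psi:\Sigma\to SL(2,\C)$ solve the holomorphic linear equation $d\Psi=-\xi\Psi$. Then~\eqref{eq:rep} says that $\Psi^{-1}x(\Psi^{*})^{-1}$ is constant. After multiplying $\Psi$ on the right by a constant matrix, a non-zero solution therefore has the form
\begin{equation}\label{eq:bryant}
x=\pm\Psi\,\mathfrak{c}_{\mu}\Psi^{*}.
\end{equation}
The conjugate $\tilde\xi:=\Psi^{-1}\xi\Psi$ is again a Weierstrass form, say with entries given by $(\psi,\eta)$ in place of $(\phi,\omega)$, and $d\Psi=-\Psi\tilde\xi$. Either form may be prescribed. In terms of $\tilde\xi$, formula~\eqref{eq:bryant} is the representation of~\cite{Br,UY} for $\mu=-1$ and that of~\cite{AA} for $\mu=1$.

\subsection{The Umehara--Yamada perturbation}
Fix $\tilde\xi$, $\p$ and a base point. For $m\neq0$, solve $d\Psi_{m}=-m\Psi_{m}\tilde\xi$ with $\Psi_{m}=I$ at the base point, and put
\[ x_{m}:=\tfrac1m(\Psi_{m}\p\Psi_{m}^{*}-\p). \]
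Then $x_{m}$ solves~\eqref{eq:rep} with $\xi=\Psi_{m}\tilde\xi\Psi_{m}^{-1}$. Let $x_{0}$ be the solution of $\partial x_{0}=-\tilde\xi\p$ that vanishes at the base point. We have $dx_{m}=\Psi_{m}\,dx_{0}\,\Psi_{m}^{*}$. So the surfaces $x_{m}$, which lie in quadrics, are isometric to the zero mean curvature surface $x_{0}$ and converge to it as $m\to0$. This is the perturbation of~\cite{UY}, in the generality of~\cite{MN,P}; see also~\cite{AGM}.

\subsection{Linear Weingarten surfaces}
Let $y$ be a spacelike immersion with $(y,y)=\varepsilon=\pm1$, unit normal $\nu$ in this quadric and principal curvatures $\kappa_{1},\kappa_{2}$. Put $H:=\frac12(\kappa_{1}+\kappa_{2})$ and $K:=\kappa_{1}\kappa_{2}$. The surfaces of Bryant type ($\varepsilon=-1$) and of Bianchi type ($\varepsilon=1$) are those with
\begin{equation}\label{eq:lw}
(k+1)K-2kH+k-1=0
\end{equation}
for a constant $k$. Following~\cite{P}, we set
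\[ \mu:=-\varepsilon k,\qquad g:=-\varepsilon(y+\nu),\qquad x:=y-\tfrac12(\mu-\varepsilon)g, \]
and restrict to points where $x$ immerses. Then $(x,x)=\mu$, $(g,x)=-1$, and $g$ is a null normal of $x$.

Along the $j$-th principal direction, $dg=-\varepsilon(1-\kappa_{j})\,dy$ and $dx=a_{j}\,dy$ with $a_{j}=1-\frac{k+1}{2}(1-\kappa_{j})$. So $g$ is dual to $x$ if and only if $a_{1}(1-\kappa_{2})+a_{2}(1-\kappa_{1})=0$, which expands to~\eqref{eq:lw}. By Theorem~\ref{thm:rep}, this holds exactly when $x$ is given by~\eqref{eq:bryant} and $g$ spans the Gauss map of $\xi$.

Away from the poles of $\psi$, put $\sigma:=(\psi,1)^{T}$. By~\eqref{eq:rank} we have $g=\pm2\Psi\sigma\sigma^{*}\Psi^{*}/(1-\mu|\psi|^{2})$. With $F:=i\Psi\left(\begin{smallmatrix}\psi&1\\1&0\end{smallmatrix}\right)$ as in~\cite{P}, the surface $y=x+\frac12(\mu-\varepsilon)g$ is then
\[ y=\pm F\begin{pmatrix}\dfrac{\mu^{2}|\psi|^{2}-\varepsilon}{1-\mu|\psi|^{2}}&\mu\bar\psi\\[2ex] \mu\psi&1-\mu|\psi|^{2}\end{pmatrix}F^{*},\qquad F^{-1}dF=\begin{pmatrix}0&\eta\\ d\psi&0\end{pmatrix}. \]
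For $\varepsilon=-1$ this is the representation of~\cite{GMM2}, which reduces to that of~\cite{GMM1} when $\mu=0$. For $\varepsilon=1$ it represents the surfaces studied in~\cite{AE}.

\end{document}
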